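\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmmain}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\successor}{succ}
\newcommand{\NN}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\gap}{\trianglelefteq}

\title{The number of topological types of graphs of bounded tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{topological type} of a graph is its class under the relation of being topological minors of one another, and its \emph{minor type} is defined likewise. Let $\kappa$ be an infinite cardinal. We prove that the graphs of size $\kappa$ with bounded tree-width and no long chain of cycles have exactly $\kappa^+$ topological types, and that topological minors better-quasi-order them. With no restriction on chains, the graphs of size $\kappa$ and bounded tree-width have exactly $\kappa^+$ minor types. For trees, the count is due to Krill and Pitz.
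\end{abstract}

\maketitle

\section{Introduction}

We call $G$ a \emph{topological minor} of $H$ if $H$ has a subgraph isomorphic to a subdivision of $G$. Graphs that are topological minors of one another have the same \emph{topological type}, and graphs that are minors of one another have the same \emph{minor type}. By a theorem of Nash-Williams \cite{NW65}, topological minors well-quasi-order the trees of all cardinalities. Thomas \cite{Tho} obtained the same conclusion for graphs of bounded tree-width under the minor relation.

For topological minors, a bound on the tree-width is not enough. A \emph{chain of length $k$} is a union of cycles $C_1,\dots,C_k$ in which consecutive cycles share exactly one vertex and all other pairs are disjoint. (These are the subdivided \emph{Robertson chains}.) A graph is \emph{$k$-chain-free} if it has no such subgraph. Chains of growing length with suitably marked ends form an infinite antichain, and Robertson conjectured that among finite graphs long chains are the only obstruction. Liu and Thomas \cite{LT} proved this for bounded tree-width, as the first step in a proof of the full conjecture.

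How many types do these classes have? For countable trees the question goes back to van der Holst. Matthiesen \cite{Mat} and Bruno \cite{Bru} found uncountably many topological types, and Bruno and Szeptycki \cite{BS} obtained the exact value $\aleph_1$ for locally finite trees with countably many rays. Krill and Pitz \cite{KP} then settled the problem for trees: those of infinite size $\kappa$ have exactly $\kappa^+$ topological types. Arbitrary graphs of uncountable size $\kappa$ have $2^\kappa$ minor types, by a result of Komj\'ath \cite{Kom}. In the countable case, Georgakopoulos \cite{Geo} showed that the rayless graphs have only countably many minor types in each rank if and only if the finite graphs are better-quasi-ordered by minors, which is an open problem.

We carry the exact count from trees to the settings of Thomas and of Liu and Thomas:

\begin{thmmain}
Let $\kappa$ be an infinite cardinal and let $k,w\geq 1$ be integers.
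\begin{enumerate}
\item[(i)] The $k$-chain-free graphs of size $\kappa$ and tree-width at most $w$ have exactly $\kappa^+$ topological types. They are better-quasi-ordered by the topological minor relation.
\item[(ii)] The graphs of size $\kappa$ and tree-width at most $w$ have exactly $\kappa^+$ minor types.
\end{enumerate}
In both cases, the trees alone account for $\kappa^+$ types.
\end{thmmain}

The case $k=w=1$ of (i) gives the theorem of Krill and Pitz. The second assertion of (i), which we prove for all sizes at once, extends the unlabelled case of the Liu--Thomas theorem to infinite graphs. Excluding a finite planar minor $H$ bounds the tree-width of infinite graphs too \cite{Tho}, so by (ii) the $H$-minor-free graphs of size $\kappa$ have exactly $\kappa^+$ minor types whenever $H$ contains a cycle. The hypothesis on chains matters: without it, the graphs of tree-width $2$ already have $2^\kappa$ topological types for every $\kappa$ below the first inaccessible cardinal (Lemma~\ref{lem_many}). We do not know whether (i) needs the bound on the tree-width.

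The proof encodes graphs as trees with a gap condition, using tree-decompositions that are linked in a weighted sense, and counts these trees by approximating the embedding relation in $\kappa^+$ steps.

\section{The lower bound}

Our terminology is that of Diestel \cite{Die}. Graphs are simple, and the \emph{size} of a graph is its number of vertices. Throughout, $\kappa$ is an infinite cardinal.

Krill and Pitz \cite[\S2]{KP} construct, for $0<\alpha<\kappa^+$, a rayless tree of size $\kappa$ whose rank in the sense of Schmidt is $\alpha$. As they note, this rank is monotone under minors. Their trees therefore give both lower bounds:

\begin{lemma}\label{lem_lower}
The trees of size $\kappa$ have at least $\kappa^+$ minor types, and hence at least $\kappa^+$ topological types. \qed
\end{lemma}

The next two lemmas show how the lower bound grows when long chains are allowed. They are not needed for the main theorem. For a tree $T$, let $T^\triangle$ arise by completing each edge of $T$ to a triangle with a new vertex of its own.

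\begin{lemma}
Let $\mathcal G$ be a class of graphs closed under topological minors, disjoint unions and attaching leaves. If $\mathcal G$ contains chains of every length, then it contains an infinite antichain under topological minors, and its countable members have $2^{\aleph_0}$ topological types.
\end{lemma}

\begin{proof}
For a path $P$ of length $n\geq1$, obtain $G_n\in\mathcal G$ from $P^\triangle$ by attaching three leaves to each end of $P$. A topological embedding of $G_m$ into $G_n$ maps triangles onto triangles, and it maps the two vertices of degree $5$ to the two vertices of degree $5$. Comparing their distances gives $n\leq m$, and counting vertices gives $m\leq n$. So the $G_n$ form an antichain of connected graphs, and their disjoint unions over distinct index sets have distinct types.
\end{proof}

Large antichains of trees like those in the next proof were studied in much greater generality by Shelah \cite{She}.

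\begin{lemma}\label{lem_many}
If there is no strongly inaccessible cardinal $\leq\kappa$, then the graphs of size $\kappa$ and tree-width $2$ have $2^\kappa$ topological types.
\end{lemma}

\begin{proof}
Order the rooted trees by root-preserving subgraph embeddings. We first find, by induction on $\kappa$, an antichain of $\kappa$ rooted trees of size $<\kappa$. For $\kappa=\aleph_0$, take the finite paths rooted at one end, with two leaves attached to the other end.

Given such an antichain for $\lambda$, split it into $\lambda$ pairs, choose one tree from each pair, and join the roots of the chosen trees to a new root. The different choices yield an antichain $\mathcal A_\lambda$ of $2^\lambda$ trees of size $\lambda$. This deals with every $\kappa$ satisfying $\lambda<\kappa\leq2^\lambda$ for some infinite $\lambda$. Any remaining $\kappa$ is singular, of cofinality $\nu$ say. Take an antichain $\{S_i\colon i<\nu\}$ of trees of size $<\nu$, and cardinals $\nu\leq\lambda_i<\kappa$ with supremum $\kappa$. For $i<\nu$ and $A\in\mathcal A_{\lambda_i}$, join the roots of $S_i$ and $A$ to a new root. No such $A$ fits into any $S_j$, so these $\kappa$ trees form an antichain.

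For each tree $T$ of our antichain, obtain $G_T$ from $T^\triangle$ by attaching $\kappa$ leaves to the root. A topological embedding of $G_S$ into $G_T$ preserves the root, which is the only vertex of degree $\kappa$, and maps triangles onto triangles. A vertex of $S$ whose image is not in $T$ has degree $2$ in $G_S$, and we may exchange it with the new vertex of its triangle. After these exchanges $S$ is mapped into $T$, so $S=T$. Now take disjoint unions of the graphs $G_T$.
\end{proof}

\section{Better-quasi-orderings}\label{sec_bqo}

In a quasi-order $Q$ we write $p\equiv p'$ for $p\leq p'\leq p$, and $|Q|_\equiv$ for the number of equivalence classes. For families of elements of $Q$ we put $(p_i)_{i\in I}\leq(p'_j)_{j\in J}$ if some injection $\iota\colon I\to J$ satisfies $p_i\leq p'_{\iota(i)}$ for all $i$.

For infinite $A\subseteq\NN$, let $[A]^\omega$ be the space of infinite subsets of $A$, and put $X^+:=X\setminus\{\min X\}$. An \emph{array} in $Q$ is a map $f\colon[A]^\omega\to Q$ with countable range and Borel fibres. It is \emph{bad} if $f(X)\not\leq f(X^+)$ for all $X$. If there is no bad array in $Q$, then $Q$ is \emph{better-quasi-ordered}, and in particular well-quasi-ordered. A \emph{ranking} of $Q$ is a well-founded partial order $\sqsubseteq$ contained in $\leq$. For arrays $f,g$, we write $g\sqsubseteq f$ or $g\sqsubset f$ if the domain of $g$ lies in that of $f$ and the respective relation holds at each of its points. A bad array $f$ is \emph{minimal} if there is no bad $g\sqsubset f$. Restrictions of minimal bad arrays are minimal bad arrays.

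We use three classical facts, all of which can be found in \cite{Sim}. The first is the Galvin--Prikry theorem and the second is the minimal bad array lemma. The third is Nash-Williams's theorem on transfinite sequences \cite{NW68}; to apply it to families, well-order each of them.

\begin{lemma}\label{lem_tools}
Let $Q$ be a quasi-order.
\begin{enumerate}
\item[(a)] If $[A]^\omega$ is partitioned into finitely many Borel sets, then one of them contains $[B]^\omega$ for some infinite $B$.
\item[(b)] Given a ranking of $Q$ and a bad array $f$ in $Q$, there is a minimal bad array $g\sqsubseteq f$.
\item[(c)] For every bad array $f$ of families of elements of $Q$, there is a bad array $g$ in $Q$, with domain inside that of $f$, such that $g(X)$ is always a member of $f(X)$. \qed
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem_count}
Let $\mu$ be an infinite cardinal, and let $Q$ be better-quasi-ordered with $|Q|_\equiv\leq\mu$. Then
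\begin{enumerate}
\item[(a)] $Q$ has at most $\mu$ down-closed subsets, and
\item[(b)] the families of at most $\mu$ elements of $Q$ form at most $\mu$ equivalence classes.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the complement of a down-closed set is the up-closure of a finite set. Assertion (b) is proved in \cite[Corollary~3.3]{KP} for subsets of $Q$ when $|Q|_\equiv=\mu$. To reduce to this case, replace every element of $Q$ by $\mu$ equivalent copies and add a disjoint copy of the ordinal $\mu$.
\end{proof}

In a rooted tree, $\leq$ denotes the tree-order with the root as least element, $\successor(t)$ is the set of immediate successors of $t$, and $t^-$ is its immediate predecessor. Given a map $h$ from the nodes to a finite linear order, we call $h(t)$ the \emph{level} of $t$ and define a partial order by
\[
s\gap t\quad:\Longleftrightarrow\quad s\leq t\ \text{ and }\ h(s)=h(t)\leq h(u)\text{ whenever }s\leq u\leq t.
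\]
For each $t$, the nodes $s\gap t$ are linearly ordered by $\gap$.

\begin{defn}
An \emph{$n$-decorated tree} is a rooted tree in which each node $t$ has a \emph{level} $h(t)$, a \emph{label} $q(t)$ and a \emph{colour} $c(t)$, all in $\{0,\dots,n\}$. A \emph{gap embedding} of such a tree $S$ into another one, $T$, is a pair of maps $\psi,\varphi\colon S\to T$ such that $\psi$ preserves the root and, for every $s\in S$,
\begin{itemize}
\item $\psi(s)\gap\varphi(s)$,
\item $\varphi(s)$ has the same level and label as $s$, and
\item $\psi$ restricts to a colour-preserving injection $\successor(s)\to\successor(\varphi(s))$.
\end{itemize}
\end{defn}

The condition on levels is a form of Friedman's gap condition, and Thomas \cite{Tho} proved a better-quasi-ordering theorem for infinite trees with a condition of this kind. In order to count, we need such a theorem for approximations to trees. These will take the place of the ranks in the induction of Krill and Pitz.

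Fix $n\in\NN$ and a set $\cT$ of $n$-decorated trees of size at most $\kappa$. We take them to be disjoint and write $\mathcal N$ for the set of all their nodes. Following the usual transfinite approximation of a simulation relation, define sets $U(s,\alpha)\subseteq\mathcal N$ for $s\in\mathcal N$ and ordinals $\alpha$:
\begin{itemize}
\item $U(s,0)$ consists of all nodes of level $h(s)$.
\item $t\in U(s,\alpha+1)$ if there are a node $t'$ with $t\gap t'$ that has the same level and label as $s$, and a colour-preserving injection $\iota\colon\successor(s)\to\successor(t')$ with $\iota(u)\in U(u,\alpha)$ for all $u$.
\item $U(s,\alpha):=\bigcap_{\beta<\alpha}U(s,\beta)$ for limits $\alpha$.
\end{itemize}
By induction on $\alpha$, the sets $U(s,\alpha)$ decrease as $\alpha$ grows, contain $s$, and are down-closed under $\gap$. Let $P_\alpha:=\mathcal N\times\{\alpha\}$, and quasi-order $P:=\bigcup_{\alpha\leq\kappa^+}P_\alpha$ by
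\[
p\leq p'\quad:\Longleftrightarrow\quad U(p)\supseteq U(p').
\]
Write $(s',\alpha')\sqsubseteq(s,\alpha)$ if $s\gap s'$ and $\alpha'+d(s,s')\leq\alpha$, where $d$ is the distance in the tree. This is a partial order on $P$. It is well-founded, because the ordinal drops in every strict step. Finally, let $C:=\{0,\dots,n\}$ be ordered by equality, and consider the following family of elements of the product order $C\times P_\alpha$:
\[
\Gamma(s,\alpha):=\big(c(u),(u,\alpha)\big)_{u\in\successor(s)}.
\]

\begin{lemma}\label{lem_mono}
\begin{enumerate}
\item[(a)] The order $\sqsubseteq$ is a ranking of $P$.
\item[(b)] Let $\alpha,\beta<\kappa^+$. If $s$ and $t$ have the same level and label and $\Gamma(s,\alpha)\leq\Gamma(t,\beta)$, then $(s,\alpha+1)\leq(t,\beta+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(s',\alpha')\sqsubseteq(s,\alpha)$ and $t_0\in U(s,\alpha)$. We must show that $t_0\in U(s',\alpha')$. Let $s=s_0,\dots,s_d=s'$ be the path from $s$ to $s'$; then $t_0\in U(s_0,\alpha'+d)$. Given $t_i\in U(s_i,\alpha'+(d-i))$ with $i<d$, the definition provides $t_i'$ with $t_i\gap t_i'$ and a successor $t_{i+1}$ of $t_i'$ in $U(s_{i+1},\alpha'+(d-i-1))$. We have $h(t_i)=h(s_i)\geq h(s)$ for all $i$, with equality for $i=0$ and $i=d$. Hence $t_0\gap t_d\in U(s',\alpha')$, and so $t_0\in U(s',\alpha')$.

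(b) There is a colour-preserving injection $j\colon\successor(s)\to\successor(t)$ with $U(u,\alpha)\supseteq U(j(u),\beta)$ for all $u$. If $x'$ and $\iota$ witness that $x\in U(t,\beta+1)$, then $x'$ and $\iota\circ j$ witness that $x\in U(s,\alpha+1)$.
\end{proof}

\begin{lemma}\label{lem_Pbqo}
The set $P$ is better-quasi-ordered.
\end{lemma}

\begin{proof}
Call an array $f(X)=(s_X,\alpha_X)$ in $P$ \emph{reduced} if it is minimal bad, the level and the label of $s_X$ are constant, and the $\alpha_X$ are all zero, all limits or all successors. By Lemma~\ref{lem_tools}(a) and (b), every bad array $g$ admits a reduced $f\sqsubseteq g$.

Let $f$ be reduced. The $\alpha_X$ are not zero, since otherwise $U(f(X))$ would be constant. Suppose they are limits. As $f(X)\not\leq f(X^+)$, there is a least $\beta_X<\alpha_X$ such that $g(X):=(s_X,\beta_X)\not\leq f(X^+)$. The value $g(X)$ depends only on $f(X)$ and $f(X^+)$, so $g$ is an array. It is bad, because $g(X^+)\leq f(X^+)$. But $g\sqsubset f$, contrary to minimality.

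So $\alpha_X=\beta_X+1$ for all $X$, and the array $X\mapsto\Gamma(s_X,\beta_X)$ is bad by Lemma~\ref{lem_mono}(b). Apply Lemma~\ref{lem_tools}(c) to it, and make the colour constant by Lemma~\ref{lem_tools}(a). This gives a bad array $g(X)=(u_X,\beta_X)$ in $P$ with $u_X\in\successor(s_X)$. Choose a reduced array $f'\sqsubseteq g$.

If there is any bad array in $P$, we thus obtain reduced arrays $f_0,f_1,\dots$ with $f_{m+1}=f_m'$. Let $h_m$ be the constant level of $f_m$. There are only finitely many levels, so we can pick $i<j$ with $h_i=h_j\leq h_m$ for all $m\geq i$. Take any $X$ in the domain of $f_j$, and write $f_m(X)=(s_m,\alpha_m)$ for $m\leq j$. For $m<j$, some successor $u_m$ of $s_m$ satisfies $u_m\gap s_{m+1}$, and
\[
\alpha_{m+1}+d(s_m,s_{m+1})\leq\alpha_m.
\]
In particular, all nodes $u$ with $s_m<u\leq s_{m+1}$ have level at least $h_{m+1}$. It follows that $s_i\gap s_j$, that $s_i\neq s_j$, and that $\alpha_j+d(s_i,s_j)\leq\alpha_i$. Thus $f_j\sqsubset f_i$, contrary to the minimality of $f_i$.
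\end{proof}

\begin{lemma}\label{lem_Pcount}
For all $\alpha\leq\kappa^+$ we have $|P_\alpha|_\equiv\leq\max\{\kappa,|\alpha|\}$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. The set $P_0$ has finitely many classes. For $\alpha<\kappa^+$, the order $C\times P_\alpha$ has at most $\kappa$ classes by induction, and it is a better-quasi-order by Lemmas~\ref{lem_Pbqo} and~\ref{lem_tools}(a). So the families $\Gamma(s,\alpha)$ form at most $\kappa$ classes, by Lemma~\ref{lem_count}(b). By Lemma~\ref{lem_mono}(b), the class of $(s,\alpha+1)$ is determined by $h(s)$, $q(s)$ and the class of $\Gamma(s,\alpha)$. This completes the successor step.

For a limit $\alpha$, the better-quasi-order $Q:=\bigcup_{\beta<\alpha}P_\beta$ has at most $\max\{\kappa,|\alpha|\}$ classes. Since
\[
U(s,\alpha)=\bigcap\{U(p)\colon p\in Q,\ p\leq(s,\alpha)\},
\]
the class of $(s,\alpha)$ is determined by a down-closed subset of $Q$. Now apply Lemma~\ref{lem_count}(a).
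\end{proof}

\begin{thm}\label{thm_trees}
Every set $\cT$ of $n$-decorated trees of size at most $\kappa$ carries a better-quasi-ordering $\leq$ with $|\cT|_\equiv\leq\kappa^+$ such that $S$ has a gap embedding into $T$ whenever $S\leq T$.
\end{thm}

\begin{proof}
Write $r_T$ for the root of $T$, and put $S\leq T$ if $(r_S,\kappa^+)\leq(r_T,\kappa^+)$. By Lemmas~\ref{lem_Pbqo} and~\ref{lem_Pcount}, it only remains to find the gap embeddings.

Let $S\leq T$. Then $r_T\in U(r_T,\kappa^+)\subseteq U(r_S,\kappa^+)$. The sets
\[
E_\alpha:=\{(s,t)\in S\times T\colon t\in U(s,\alpha)\}
\]
are decreasing and have size at most $\kappa$, so $E_\alpha=E_{\alpha+1}$ for some $\alpha<\kappa^+$. Put $\psi(r_S):=r_T$ and proceed upwards in $S$, maintaining $(s,\psi(s))\in E_\alpha$. Once $\psi(s)$ is defined, choose $t'$ and $\iota$ witnessing $\psi(s)\in U(s,\alpha+1)$, put $\varphi(s):=t'$, and let $\psi$ agree with $\iota$ on $\successor(s)$.
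\end{proof}

\section{Tree-decompositions}

Given a rooted tree-decomposition $(T,(V_t)_{t\in T})$ of a graph $F$, put
\[
A_t:=\bigcup_{u\geq t}V_u,\qquad B_t:=\bigcup_{u\not\geq t}V_u,\qquad Y_t:=A_t\cap B_t.
\]
Then $\{A_t,B_t\}$ is a separation of $F$. Its separator $Y_t$ is empty at the root and equals $V_t\cap V_{t^-}$ elsewhere. For $s\leq t$ we have $A_s\supseteq A_t$ and $B_s\subseteq B_t$, and hence $B_s\cap A_t=Y_s\cap Y_t$. As usual, a $Y_s$--$Y_t$ path meets $Y_s$ only in its first vertex and $Y_t$ only in its last. It therefore lies in $A_s\cap B_t$, and it meets every $Y_u$ with $s\leq u\leq t$.

We start from the following theorem of K\v r\'i\v z and Thomas \cite{KT}; see also \cite{AJKP} for this formulation.

\begin{thm}\label{thm_KT}
If a graph has a tree-decomposition with bags of size at most $b\in\NN$, then it has a rooted one with bags of size at most $b$ such that, for all $s<t$, there are $\min\{|Y_u|\colon s<u\leq t\}$ disjoint $V_s$--$V_t$ paths. \qed
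\end{thm}

Such paths allow us to stretch a vertex into a branch set. For topological minors, certain vertices must never be stretched, and so we ask for more.

\begin{defn}
Let $R\subseteq V(F)$. A rooted tree-decomposition of $F$, together with a level function on its tree, is \emph{$R$-rigid} if the following hold whenever $s\gap t$:
\begin{enumerate}
\item[(R1)] $|Y_s|=|Y_t|$, and there are $|Y_s|$ disjoint $Y_s$--$Y_t$ paths;
\item[(R2)] $Y_s\cap R=Y_t\cap R$.
\end{enumerate}
\end{defn}

Our route to (R2) follows the strategy of Liu and Thomas \cite{LT} for finite graphs: prefer cuts that use edges instead of vertices, and find a long chain where this keeps failing. They insert such cuts into a decomposition step by step. We obtain them all at once, by applying Theorem~\ref{thm_KT} to an auxiliary graph.

Given $R$, the \emph{weight} of a finite set $X\subseteq V(F)$ is $\|X\|:=(|X|,|X\cap R|)$. Weights, and all tuples used as levels below, are ordered lexicographically.

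\begin{lemma}\label{lem_weighted}
Let $F$ have a tree-decomposition with bags of size at most $b\in\NN$, and let $R\subseteq V(F)$. Then $F$ has a rooted one with bags of size at most $b$, and with a number of levels bounded in terms of $b$, such that for all $s\gap t$:
\begin{equation}\label{eq_weight}
\|Y_s\|=\|Y_t\|,\text{ and no set of smaller weight separates $Y_s$ from $Y_t$.}
\end{equation}
In particular, (R1) holds by Menger's theorem.
\end{lemma}

\begin{proof}
Obtain $\hat F$ from $F$ by replacing each vertex $v$ by a clique $K_v$, of size $b+2$ if $v\in R$ and of size $b+1$ otherwise, and joining $K_u$ completely to $K_v$ for each edge $uv$. Write $K_X:=\bigcup_{v\in X}K_v$. Then $|K_X|=(b+1)|X|+|X\cap R|$. So for sets $X,X'$ of size at most $b$, we have $\|X\|<\|X'\|$ if and only if $|K_X|<|K_{X'}|$.

The graph $\hat F$ has a tree-decomposition with bags of size at most $b(b+2)$. Let $(T,(\hat V_t))$ be one as in Theorem~\ref{thm_KT}, with associated sets $\hat A_t,\hat B_t,\hat Y_t$. Put
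\[
V_t:=\{v\in V(F)\colon K_v\subseteq\hat V_t\}.
\]
Every finite clique of $\hat F$ lies in a bag, and a non-empty intersection of subtrees is a subtree. Hence $(T,(V_t))$ is a tree-decomposition of $F$. Its bags have size at most $b$, because $b(b+2)<(b+1)^2$, and $Y_t=\{v\colon K_v\subseteq\hat Y_t\}$.

The set $\hat Y_t$ may contain proper parts of some cliques $K_v$. Let $H_t$ be the set of those $x\in\hat Y_t$ whose clique $K_v$ is not contained in $\hat B_t$, and let $L_t$ be the set of those whose clique is not contained in $\hat A_t$. Then $\hat Y_t\setminus(H_t\cup L_t)=K_{Y_t}$. Define the levels by
\[
h(t):=(|\hat Y_t|,|H_t|,|L_t|).
\]

Let $s\gap t$. Then $\ell:=|\hat Y_s|=|\hat Y_t|\leq|\hat Y_u|$ whenever $s\leq u\leq t$. We may assume that $\ell>0$, so that $s$ is not the root. Theorem~\ref{thm_KT} gives $\ell$ disjoint $\hat V_{s^-}$--$\hat V_t$ paths, and these contain $\ell$ disjoint $\hat Y_s$--$\hat Y_t$ paths.

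Consider $x\in H_t$. It has the same closed neighbourhood as some vertex outside $\hat B_t$, so all its neighbours lie in $\hat A_t$. The path of our system that ends in $x$ meets $\hat A_t$ only in $x$, and is therefore trivial. Thus $x\in\hat Y_s$, and $\hat B_s\subseteq\hat B_t$ gives $x\in H_s$. So $H_t\subseteq H_s$, and symmetrically $L_s\subseteq L_t$. As $h(s)=h(t)$, both inclusions are equalities.

The vertices of $H_t\cup L_t$ thus form trivial paths, and the other paths match $K_{Y_s}$ bijectively to $K_{Y_t}$. In particular $\|Y_s\|=\|Y_t\|$. If $X$ separates $Y_s$ from $Y_t$ in $F$, then $K_X$ meets each of these other paths. Hence $|K_X|\geq|K_{Y_s}|$, which rules out $\|X\|<\|Y_s\|$.
\end{proof}

For a graph $G$, let $\dot G$ be obtained by subdividing every edge once. We apply Lemma~\ref{lem_weighted} with $F=\dot G$ and $R=V(G)$. Replacing a vertex of $G$ by a subdividing vertex then makes a set lighter.

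\begin{lemma}\label{lem_chain}
For all $k,b\geq1$ there is an $m\in\NN$ with the following property. Let $G$ be a graph, put $F:=\dot G$ and $R:=V(G)$, and consider a rooted tree-decomposition of $F$ with bags of size at most $b$ and levels satisfying \eqref{eq_weight}. If there are nodes $t_1\gap\dots\gap t_m$ for which the sets $Y_{t_i}\cap R$ are pairwise distinct, then $G$ contains a chain of length $k$.
\end{lemma}

\begin{proof}
Abbreviate $A_{t_i},B_{t_i},Y_{t_i}$ to $A_i,B_i,Y_i$. The sets $Y_i$ have a common size $\ell\leq b$, and there are disjoint $Y_1$--$Y_m$ paths $P_1,\dots,P_\ell$. Each $P_j$ meets each $Y_i$ in exactly one vertex $y_i^j$. Its vertices before $y_i^j$ lie outside $A_i$, and those after $y_i^j$ lie outside $B_i$. For $i<i'$ put
\[
F_{i,i'}:=F[A_i\cap B_{i'}]-(Y_i\cap Y_{i'}).
\]
This graph contains every non-trivial $Y_i$--$Y_{i'}$ path. Colour the pair $i<i'$ by the following data:
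\begin{itemize}
\item the set of all $j$ with $y_i^j\in R$;
\item the set $I$ of all $j$ with $y_i^j\neq y_{i'}^j$;
\item the equivalence relation on $I$ that records which of the paths $y_i^jP_jy_{i'}^j$ lie in the same component of $F_{i,i'}$.
\end{itemize}
The number of colours is bounded in terms of $b$. If $m$ is large enough, then Ramsey's theorem gives $3k+2$ indices all of whose pairs have the same colour. Keep the first $3k+1$ of them and renumber them as $1,\dots,3k+1$.

Now $Z:=Y_i\cap Y_{i'}=B_i\cap A_{i'}$ does not depend on the pair $i<i'$. Since $Y_1\cap R\neq Y_2\cap R$, some $j\in I$ has $y_i^j\in R$ for all $i$. Say $j=1$. Write $v_i:=y_i^1$, and let $J\subseteq I$ be the equivalence class of $1$. For $i\leq3k-2$ put
\[
D_i:=F_{i,i+3}-(Y_{i+3}\setminus\{v_{i+3}\}).
\]
This graph contains $v_iP_1v_{i+3}$. It also contains $F_{i,i+1}$ and $F_{i+1,i+2}$, since $B_{i+2}\cap Y_{i+3}=Z$.

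We claim that no vertex $e\notin R$ separates $v_i$ from $v_{i+3}$ in $D_i$. We may assume that $e$ lies on $v_iP_1v_{i+3}$, and we distinguish two cases.

Suppose that $e$ comes before $v_{i+1}$, so that $e\notin A_{i+1}$. The set $(Y_i\setminus\{v_i\})\cup\{e\}$ is lighter than $Y_i$, so by \eqref{eq_weight} some $Y_i$--$Y_{i+1}$ path avoids it. This path starts in $v_i$ and lies in $F_{i,i+1}-e$. Hence it ends in $y_{i+1}^j$ for some $j\in J$. From there we can reach $v_{i+2}$ within $F_{i+1,i+2}$, and then follow $P_1$ to $v_{i+3}$. All of this takes place in $D_i-e$.

Suppose now that $e$ comes after $v_{i+1}$, so that $e\notin B_{i+1}$. By \eqref{eq_weight}, some $Y_i$--$Y_{i+3}$ path avoids $(Y_{i+3}\setminus\{v_{i+3}\})\cup\{e\}$. This path ends in $v_{i+3}$ and lies in $D_i-e$. Hence it starts in $y_i^j$ for some $j\in J$. That vertex is joined to $v_i$ within $F_{i,i+1}\subseteq D_i-e$. The claim follows.

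Every edge of $F$ has an end outside $R$. So by the claim, no edge of $v_iP_1v_{i+3}$ is a bridge of $D_i$, and the blocks of $D_i$ that this path traverses are $2$-connected. In each of them, choose a cycle through the vertices at which the path enters and leaves it. These cycles form a chain in $D_i$, with $v_i$ only on its first cycle and $v_{i+3}$ only on its last.

Finally, the common vertices of $D_i$ and $D_{i'}$ lie in $B_{i+3}\cap A_{i'}$. So these graphs share only $v_{i+3}$ if $i'=i+3$, and they are disjoint if $i'>i+3$. The chains in $D_1,D_4,\dots,D_{3k-2}$ therefore combine to a chain of length at least $k$ in $\dot G$. Suppressing the subdividing vertices turns it into a chain in $G$.
\end{proof}

\begin{lemma}\label{lem_rigid}
If $G$ is $k$-chain-free and has tree-width at most $w\geq1$, then $\dot G$ has a $V(G)$-rigid tree-decomposition with bags of size at most $w+2$ whose number of levels is bounded in terms of $k$ and $w$.
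\end{lemma}

\begin{proof}
Put $b:=w+2$ and $R:=V(G)$. By adding a bag of size $3$ for each edge of $G$, we see that $\dot G$ has a tree-decomposition with bags of size at most $b$. Take the decomposition and the level function $h$ from Lemma~\ref{lem_weighted}, and let $m$ be as in Lemma~\ref{lem_chain}. That lemma shows that each of the sets
\[
\mathcal Y(t):=\{Y_u\cap R\colon u\gap t\}
\]
has fewer than $m$ elements. Define new levels $h^*(t):=(h(t),|\mathcal Y(t)|)$, with associated order $\gap^*$.

Let $s\gap^*t$. Then $s\gap t$, which gives (R1) and $\mathcal Y(s)\subseteq\mathcal Y(t)$. These two sets have the same size, so $Y_t\cap R=Y_u\cap R$ for some $u\gap s$. As $Y_u\cap Y_t\subseteq Y_s$, we obtain $Y_t\cap R\subseteq Y_s\cap R$. Now $\|Y_s\|=\|Y_t\|$ implies (R2).
\end{proof}

\section{The upper bound}

It remains to encode rigid tree-decompositions as decorated trees. The encoding is of the kind used for minors by Robertson and Seymour \cite{RS} and by Thomas \cite{Tho}.

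Consider an $R$-rigid tree-decomposition $(T,(V_t))$ of a graph $F$, with bags of size at most $b\in\NN$. Working upwards from the root, enumerate each bag $V_t$ as $x_t^1,x_t^2,\dots$, listing $Y_t$ first. If some $u\neq t$ satisfies $u\gap t$, take the largest such $u$, fix $Y_u$--$Y_t$ paths as in (R1), and number $Y_t$ so that the path starting in $x_u^i$ ends in $x_t^i$.

For arbitrary $s\gap t$, concatenating these systems gives disjoint paths
\[
P_{st}^i\subseteq F[A_s\cap B_t]\quad\text{from $x_s^i$ to $x_t^i$}\qquad(1\leq i\leq|Y_t|).
\]
Indeed, when two systems are joined at a node $u$, the first lies in $B_u$ and the second in $A_u$, and $x_u^i\in Y_u$ belongs only to the $i$th path of each. For $s=t$ the paths are trivial. By (R2), every vertex of $Y_t\cap R$ is also the first vertex of one of these paths. Hence
\begin{equation}\label{eq_trivial}
P_{st}^i\text{ is trivial whenever }x_t^i\in R.
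\end{equation}

Let the label of $t$ record $|V_t|$, $|Y_t|$, the indices $i$ with $x_t^i\in R$, and the pairs $\{i,j\}$ with $x_t^ix_t^j\in E(F)$. Let the colour of $t$ be the map $\gamma$ defined by $x_t^i=x_{t^-}^{\gamma(i)}$ for $i\leq|Y_t|$; at the root it is empty. For fixed $b$ there are finitely many possible labels and colours, and we number them once and for all. Together with its levels, $T$ is now a decorated tree, which we call a \emph{code} of $(F,R)$.

\begin{lemma}\label{lem_model}
Let $S$ and $T$ be codes of $(F,R)$ and $(F',R')$, for the same $b$. If $S$ has a gap embedding into $T$, then $F$ is a minor of $F'$ in such a way that the branch set of each vertex of $R$ is a single vertex of $R'$.
\end{lemma}

\begin{proof}
Let $(\psi,\varphi)$ be a gap embedding. For every $s\in S$ we have $|V_s|=|V_{\varphi(s)}|$ and $|Y_s|=|Y_{\varphi(s)}|=|Y_{\psi(s)}|$. For $x=x_s^i\in V_s$ put
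\[
M(s,x):=\begin{cases}V\big(P^i_{\psi(s)\varphi(s)}\big)&\text{if }x\in Y_s,\\ \{x^i_{\varphi(s)}\}&\text{otherwise.}\end{cases}
\]
This set is connected, contains $x^i_{\varphi(s)}$, and satisfies
\begin{equation}\label{eq_where}
M(s,x)\subseteq A_{\psi(s)}\cap\big(B_{\varphi(s)}\cup V_{\varphi(s)}\big).
\end{equation}
For fixed $s$ these sets are pairwise disjoint, because $V_{\varphi(s)}\setminus Y_{\varphi(s)}$ avoids $B_{\varphi(s)}$. If $s$ is not the root, then $\psi(s)$ is a successor of $\varphi(s^-)$ with the colour of $s$. Hence
\begin{equation}\label{eq_glue}
x^i_{\psi(s)}\in M(s,x)\cap M(s^-,x)\qquad\text{for }x=x_s^i\in Y_s.
\end{equation}

We show that the sets $M(x):=\bigcup\{M(s,x)\colon x\in V_s\}$ are the desired branch sets. The nodes $s$ with $x\in V_s$ form a subtree of $S$, so $M(x)$ is connected by \eqref{eq_glue}. If $x\in R$, then each $M(s,x)$ is a single vertex of $R'$, by \eqref{eq_trivial} and since $\varphi$ preserves labels. By \eqref{eq_glue} it is the same vertex for all $s$. Every edge of $F$ has the form $x_s^ix_s^j$, and then $x^i_{\varphi(s)}x^j_{\varphi(s)}$ is an edge of $F'$ between the corresponding branch sets.

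For disjointness, let $z\in M(s,x)\cap M(s',x')$. We prove $x=x'$ by induction on $d(s,s')$, the case $s=s'$ being known. Otherwise we may assume by symmetry that $s'\not\geq s$. If $s'<s$, then $\varphi(s')<\psi(s)$. If $s'$ and $s$ are incomparable, then so are $\psi(s')$ and $\psi(s)$. In both cases \eqref{eq_where} gives $M(s',x')\subseteq B_{\psi(s)}$. Since $M(s,x)\subseteq A_{\psi(s)}$, it follows that $z\in Y_{\psi(s)}$, say $z=x^i_{\psi(s)}$. Then $z\in M(s,x_s^i)$, so $x=x_s^i$, and \eqref{eq_glue} yields $z\in M(s^-,x)$. As $s^-$ is closer to $s'$ than $s$ is, the induction hypothesis gives $x=x'$.
\end{proof}

Together with Lemma~\ref{lem_lower}, the following statement, which also covers all smaller graphs, proves the main theorem.

\begin{thm}
Let $\kappa$ be an infinite cardinal and let $k,w\geq1$ be integers.
\begin{enumerate}
\item[(i)] The $k$-chain-free graphs of size at most $\kappa$ and tree-width at most $w$ are better-quasi-ordered by topological minors and have at most $\kappa^+$ topological types.
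\item[(ii)] The graphs of size at most $\kappa$ and tree-width at most $w$ have at most $\kappa^+$ minor types.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to consider the set of graphs whose vertex sets are contained in $\kappa$.

(i) For each graph $G$ in question, take the $V(G)$-rigid tree-decomposition of $\dot G$ from Lemma~\ref{lem_rigid}. For each vertex and each edge of $\dot G$, choose a node whose bag contains it, and keep only the root, the chosen nodes and the nodes below them. This changes neither the sets $Y_t$ nor the order $\gap$ on the remaining nodes, so the decomposition stays rigid. Thus $(\dot G,V(G))$ has a code $T_G$ of size at most $\kappa$. All these codes are $n$-decorated for one $n$ that depends only on $k$ and $w$.

Theorem~\ref{thm_trees} provides a better-quasi-ordering of the codes with at most $\kappa^+$ classes. Both assertions follow once we show that $T_G\leq T_H$ makes $G$ a topological minor of $H$. By Lemma~\ref{lem_model}, $\dot G$ is then a minor of $\dot H$ in such a way that each $v\in V(G)$ has a branch set $\{\eta(v)\}\subseteq V(H)$. For each edge $uv$ of $G$, choose an $\eta(u)$--$\eta(v)$ path in $\dot H$ whose inner vertices lie in the branch set of the vertex subdividing $uv$. These paths are internally disjoint and have no inner vertex in the image of $\eta$. After suppressing the subdividing vertices of $\dot H$, they form, together with the image of $\eta$, a subdivision of $G$ in $H$.

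(ii) Lemma~\ref{lem_weighted}, applied with $F=G$, $R=\emptyset$ and $b=w+1$, gives an $\emptyset$-rigid tree-decomposition of $G$ with boundedly many levels. As before we obtain a code of size at most $\kappa$. By Theorem~\ref{thm_trees} these codes form at most $\kappa^+$ classes, and by Lemma~\ref{lem_model} graphs with equivalent codes are minors of one another.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKP} S.~Albrechtsen, R.~W.~Jacobs, P.~Knappe and M.~Pitz, \emph{Linked tree-decompositions into finite parts}, arXiv:2405.06753.

\bibitem{Bru} J.~Bruno, \emph{A family of $\omega_1$ topological types of locally finite trees}, Discrete Math. \textbf{340} (2017), 794--795.

\bibitem{BS} J.~Bruno and P.~Szeptycki, \emph{There are exactly $\omega_1$ topological types of locally finite trees with countably many rays}, Fund. Math. \textbf{256} (2022).

\bibitem{Die} R.~Diestel, \emph{Graph Theory}, 5th ed., Springer, 2017.

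\bibitem{Geo} A.~Georgakopoulos, \emph{On better-quasi-ordering under graph minors}, arXiv:2510.19285.

\bibitem{Kom} P.~Komj\'ath, \emph{A note on minors of uncountable graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995), 7--9.

\bibitem{KP} T.~Krill and M.~Pitz, \emph{The number of topological types of trees}, arXiv:2305.14013.

\bibitem{KT} I.~K\v r\'i\v z and R.~Thomas, \emph{The Menger-like property of the tree-width of infinite graphs}, J. Combin. Theory Ser.~B \textbf{52} (1991), 86--91.

\bibitem{LT} C.-H.~Liu and R.~Thomas, \emph{Robertson's conjecture I. Well-quasi-ordering bounded tree-width graphs by the topological minor relation}, arXiv:2006.00192.

\bibitem{Mat} L.~Matthiesen, \emph{There are uncountably many topological types of locally finite trees}, J. Combin. Theory Ser.~B \textbf{96} (2006), 758--760.

\bibitem{NW65} C.~St.~J.~A.~Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 697--720.

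\bibitem{NW68} C.~St.~J.~A.~Nash-Williams, \emph{On better-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 273--290.

\bibitem{RS} N.~Robertson and P.~D.~Seymour, \emph{Graph minors. IV. Tree-width and well-quasi-ordering}, J. Combin. Theory Ser.~B \textbf{48} (1990), 227--254.

\bibitem{She} S.~Shelah, \emph{Better quasi-orders for uncountable cardinals}, Israel J. Math. \textbf{42} (1982), 177--226.

\bibitem{Sim} S.~G.~Simpson, \emph{BQO theory and Fra\"iss\'e's conjecture}, Chapter~9 in R.~Mansfield and G.~Weitkamp, \emph{Recursive Aspects of Descriptive Set Theory}, Oxford University Press, 1985.

\bibitem{Tho} R.~Thomas, \emph{Well-quasi-ordering infinite graphs with forbidden finite planar minor}, Trans. Amer. Math. Soc. \textbf{312} (1989), 279--313.

\end{thebibliography}

\end{document}
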